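\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcommand\calA{\mathcal{A}}
\newcommand\calB{\mathcal{B}}
\newcommand\calI{\mathcal{I}}
\newcommand\calJ{\mathcal{J}}
\newcommand\calL{\mathcal{L}}
\newcommand\calP{\mathcal{P}}
\newcommand\calR{\mathcal{R}}
\newcommand\scrM{\mathscr{M}}
\newcommand\scrO{\mathscr{O}}
\newcommand\Mgp{\scrM_X^{\mathrm{gp}}}
\newcommand\Fp{\mathbb{F}_p}
\newcommand\dlog{\operatorname{dlog}}
\newcommand\id{\operatorname{id}}
\newcommand\ev{\operatorname{ev}}
\newcommand\Tor{\operatorname{Tor}}
\newcommand\MIC{\mathit{MIC}}
\newcommand\HIG{\mathit{HIG}}
\renewcommand\labelenumi{(\roman{enumi})}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
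\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[The logarithmic Ogus--Vologodsky correspondence]
{A short proof of the logarithmic Ogus--Vologodsky correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X\to S$ be a smooth integral morphism of fine log schemes in
characteristic $p$, with a lifting of $X'/S$ modulo $p^2$. Schepler
proved that nilpotent integrable connections on $X$ are equivalent to
nilpotent indexed Higgs modules on $X'$, and that corresponding objects
have isomorphic truncated de Rham and Higgs complexes. We reprove both
statements in their original generality by diagonalizing the $p$th powers
of the covariant derivatives in logarithmic coordinates. The proof uses no
Azumaya algebras, crystals, descent theorems or spectral sequences.
\end{abstract}

\maketitle

\section{Introduction}

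On a complex manifold, a vector bundle with integrable connection can be
recovered from its horizontal sections. When the manifold is projective,
Simpson's theory \cite{simpson} also attaches to it a linear object with
the same cohomology, a Higgs bundle. In characteristic $p$, the horizontal
sections generate exactly when the $p$-curvature vanishes, by Cartier
descent \cite{katz}. Ogus and Vologodsky \cite{ov} found the counterpart
of Simpson's theory: a lifting modulo $p^2$ of the Frobenius twist $X'$
matches sufficiently nilpotent connections on $X$ with sufficiently
nilpotent Higgs modules on $X'$.

On a log scheme, Cartier descent itself fails. For instance, the
connection $d+\dlog t$ on $\Fp[t]$ has zero $p$-curvature, yet all its
horizontal sections are divisible by $t^{p-1}$. Lorenzon \cite{lorenzon}
restored descent by enlarging $\scrO_X$ to an indexed algebra $\calA$, in
which every section of the log structure gives a unit, and enlarging
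$\scrO_{X'}$ to the algebra $\calB$ of horizontal sections of $\calA$.

Schepler \cite{schepler} combined the two theories. His main theorem says
that a lifting of $X'/S$ modulo $p^2$ gives an equivalence, the Cartier
transform, from $\scrO_X$-modules with integrable connection nilpotent of
level $\le\ell<p$ to indexed $\calB$-modules with Higgs field nilpotent of
level $\le\ell$, and that the de Rham and Higgs complexes agree in the
derived category after applying $\tau_{\le p-1-\ell}$. The equivalence
holds with no bound on the level for objects equipped with divided powers.
Our aim is to give a short proof of all of this (Theorem~\ref{thm:equiv},
Corollary~\ref{cor:level} and Theorem~\ref{thm:cohom}). We also prove his
unindexed variant for nilpotent residues (Theorem~\ref{thm:residue}).

Here is the idea. In logarithmic coordinates a connection is a family of
commuting operators $\nabla_i$, with $p$-curvature
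$\psi_i=\nabla_i^p-\nabla_i$. Every object in the theorem satisfies
$\psi_i^p=0$, and this makes
\[ \nabla_i=\nabla_i^p+(-\psi_i) \]
a Jordan decomposition: the first term is diagonalizable over $\Fp$ and
the second is nilpotent. Locally, the Cartier transform of $E$ is the
common kernel $E^0$ of the semisimple parts, and its Higgs field consists
of the nilpotent parts. Every other eigenspace is a translate of $E^0$ by
a unit of $\calA$, which gives the equivalence. On every other eigenspace
some $\nabla_i$ is invertible, which gives the comparison of complexes.
The lifting serves only to define the functors and the comparison maps
globally.

Schepler's proof develops indexed Morita theory, shows that an indexed
ring of differential operators is an Azumaya algebra, and splits it using
a crystal. For the cohomology it uses a second, local transform and a
spectral sequence. The later treatments of Ohkawa \cite{ohkawa1,ohkawa2}
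and Fersi \cite{fersi} also go through indexed Morita theory or the
Azumaya property. Terentiuk \cite{terentiuk} obtains a parabolic version
for normal crossings divisors from de Rham stacks. The most elementary
earlier approach we know, and the closest to ours, is the exponential
twisting of Lan, Sheng and Zuo \cite{lsz}, extended in
\cite[Appendix]{lsyz} to normal crossings divisors and nilpotent residues.
It treats objects of bounded level over a perfect field. It takes Cartier
descent as an input and needs a separate calculation to show that a
modified connection has zero $p$-curvature. In that language the complexes
are compared by the explicit higher homotopies of Sheng and Zhang
\cite{sz2}. Below, Proposition~\ref{prop:weights} takes the place of both
descent and the $p$-curvature calculation, and restriction to a section of
an affine bundle takes the place of the spectral sequence or the higher
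homotopies.

The global objects we use are borrowed. The torsor of liftings of
Frobenius comes from Deligne and Illusie \cite{di} and from
\cite{kato,ov,schepler}, and its exponential from \cite[Remark~2.10]{ov}
and \cite{lsz}. The intermediate complex of Section~\ref{sec:cohom} is the
double complex of \cite{ov,schepler}, viewed as a piece of the de Rham
complex of the torsor. The eigenspace decomposition also has precedents:
Kato proves the Cartier isomorphism by grading a chart by monomials
\cite[4.12]{kato}, and a similar splitting with Higgs coefficients occurs
for normal crossings in \cite[\S3]{sz1}. The simplification comes from
reading this grading off the operators $\nabla_i^p$, so that it is
available on a connection not yet known to come from a Higgs module.

Section~\ref{sec:weights} establishes the decomposition.
Section~\ref{sec:bundle} constructs an invertible module with connection
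from the lifting. Sections~\ref{sec:cartier} and~\ref{sec:cohom} prove the
equivalence and the comparison of complexes. We quote only foundational
facts of log geometry, each stated where it is needed. The local transform
of \cite[\S\S4.4--4.5]{schepler} plays no role and is not discussed.

\section{Indexed Algebras and Weights}\label{sec:weights}

\subsection{Logarithmic Coordinates}

Throughout, $X\to S$ is a smooth integral morphism of fine log schemes
over $\Fp$, in the sense of \cite{kato}. Monoids are written
multiplicatively, and $\alpha:\scrM_X\to\scrO_X$ is the log structure.
Differentials are logarithmic and relative to $S$. Sheaves are \'etale
sheaves, although for Zariski log structures the Zariski topology serves
equally well. Modules need not be quasi-coherent.

Let $F:X\to X'$ be the exact relative Frobenius \cite[4.10]{kato}, and
$\pi:X'\to X$ the projection. Thus $\pi F$ is the absolute Frobenius, $X'$
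is smooth over $S$, and $\Omega^1_{X'}=\pi^*\Omega^1_X$. The map of
schemes underlying $F$ is a finite, finitely presented universal
homeomorphism, and we use it to identify sheaves on $X$ and on $X'$. Let
$T'$ be the dual of $\Omega^1_{X'}$.

Locally there are \emph{coordinates}: sections $m_1,\dots,m_r$ of $\Mgp$
such that the forms $\omega_i=\dlog m_i$ are a basis of $\Omega^1_X$. Then
the $\omega_i'=\dlog\pi^*m_i$ are a basis of $\Omega^1_{X'}$. We write
$D_i$ and $\xi_i\in T'$ for the respective dual bases. Since
$F^*\omega_i'=p\omega_i=0$, pullback of $1$-forms along $F$ is zero, so
every connection on $X$ is $\scrO_{X'}$-linear.

The $\omega_i$ are closed. Hence a connection $\nabla$ is integrable if
and only if the operators $\nabla_i=\nabla_{D_i}$ commute, and its de Rham
complex is then their Koszul complex. Recall from \cite[\S1.2]{ogus} that
a log derivation $D$ has a $p$th power $D^{(p)}$, with
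\[ \langle\dlog m,D^{(p)}\rangle
   =D^{p-1}\langle\dlog m,D\rangle+\langle\dlog m,D\rangle^p. \]
The \emph{$p$-curvature} $\psi$ of an integrable connection is the action
of the symmetric algebra $S^\cdot T'$, by horizontal $\scrO_X$-linear
maps, in which $\pi^*D$ acts as $\nabla_D^p-\nabla_{D^{(p)}}$. Taking
$m=m_j$ above shows that $D_i^{(p)}=D_i$, so $\xi_i$ acts as
\[ \psi_i=\nabla_i^p-\nabla_i. \]

\subsection{Lorenzon's Algebras}

For a sheaf of sets $\calJ$, a \emph{$\calJ$-indexed} abelian sheaf $E$ is
a family of abelian sheaves $E_j$ on $U$, for $U$ \'etale over $X$ and
$j\in\calJ(U)$, compatible with restriction. Sums are formed within a
single degree $j$, morphisms and connections preserve degrees, and
products and tensor products add them; see \cite{lorenzon}.

Let $\calI=\Mgp/\scrO_X^*$, written additively. Each fiber of
$\Mgp\to\calI$ is an $\scrO_X^*$-torsor, and the associated invertible
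sheaves form an $\calI$-indexed algebra $\calA$. Concretely, each
$m\in\Mgp$ gives a unit $e_m\in\calA$ which is an $\scrO_X$-basis in its
degree, with $e_{mm'}=e_me_{m'}$, and $e_u=u$ for $u\in\scrO_X^*$. The
rule $de_m=e_m\otimes\dlog m$ defines a connection on $\calA$, through
which the $D_i$ act as derivations. Its kernel is an indexed
$\scrO_{X'}$-algebra $\calB$. A connection on an indexed $\calA$-module is
\emph{admissible} if $\nabla(ae)=a\nabla e+e\,da$ for all $a\in\calA$.

Given coordinates, put $t_i=e_{m_i}$, so that $D_it_j=\delta_{ij}t_j$.

\begin{lemma}\label{lem:toral}
On $\calA$, and in particular on $\scrO_X=\calA_0$, the $D_i$ commute and
satisfy $D_i^p=D_i$.
\end{lemma}

\begin{proof}
Let $\Delta$ be $[D_i,D_j]$ or $D_i^p-D_i$. It is a degree-preserving
derivation of $\calA$ which kills $\calB$ and every $t_k$. Define a
homomorphism $\delta:\Mgp\to\scrO_X$ by $\delta(m)=e_m^{-1}\Delta e_m$.
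For $m\in\scrM_X$ we have $\alpha(m)e_m^{-1}\in\calB$, whence
$\Delta\alpha(m)=\alpha(m)\delta(m)$. Also $\calB$ contains the functions
and the $e_m$ coming from $S$. So $(\Delta|_{\scrO_X},\delta)$ is a log
derivation over $S$, that is, a linear form on $\Omega^1_X$. It vanishes
on every $\omega_k$, hence is zero. Thus $\Delta$ kills $\scrO_X$ and all
the $e_m$.
\end{proof}

\subsection{The Weight Decomposition}

Fix coordinates. For an $\scrO_X$-module $E$ with integrable connection,
indexed or not, define the part of \emph{weight} $\nu\in\Fp^r$ by
\[ E^\nu=\{e\in E:\nabla_i^pe=\nu_ie\text{ for all }i\}. \]
It is stable under the $\nabla_i$. We write weights as superscripts and
degrees as subscripts.

\begin{proposition}\label{prop:weights}
Suppose that $\psi_i^p=0$ on $E$ for all $i$.
\begin{enumerate}
\item We have $E=\bigoplus_\nu E^\nu$ and
  $\scrO_X^\mu E^\nu\subseteq E^{\mu+\nu}$.
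\item The inclusion of the Koszul complex of
  $(E^0;\nabla_1,\dots,\nabla_r)$ in the de Rham complex of $E$ is a
  quasi-isomorphism.
\item If $E$ is an indexed $\calA$-module and $\nabla$ is admissible, then
  multiplication $\calA\otimes_\calB E^0\to E$ is an isomorphism.
\item For any indexed $\calB$-module $H$, the map $y\mapsto1\otimes y$
  identifies $H$ with the common kernel of the $D_i\otimes1$ on
  $\calA\otimes_\calB H$.
\end{enumerate}
\end{proposition}

\begin{proof}
We have $(\nabla_i^p)^p-\nabla_i^p=\psi_i^p=0$. The polynomial $z^p-z$ has
distinct roots, all in $\Fp$, so the commuting operators $\nabla_i^p$ are
simultaneously diagonalizable. The Leibniz formula in characteristic $p$
gives
\begin{equation}\label{eq:leibniz}
\nabla_i^p(ae)=D_i^p(a)\,e+a\,\nabla_i^pe,
\end{equation}
so weights add. This proves (i).

The de Rham complex is the direct sum of the Koszul complexes of the
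$E^\nu$. If $\nu_i\ne0$, then $\nabla_i$ is invertible on $E^\nu$, because
its $p$th power is $\nu_i$. The Koszul complex of $E^\nu$ is then, up to
shift, the cone of an isomorphism. This proves (ii).

In (iii), formula \eqref{eq:leibniz} holds for all $a\in\calA$. Put
$t^\nu=\prod t_i^{\nu_i}$, with exponents in $\{0,\dots,p-1\}$. It is a
unit of weight $\nu$, with inverse of weight $-\nu$, so it maps $E^0$
isomorphically onto $E^\nu$, shifting degrees by $\deg t^\nu$. Hence
$E=\bigoplus_\nu t^\nu E^0$. By Lemma~\ref{lem:toral} this applies to
$\calA$ itself, and $\calA^0=\calB$. So the $t^\nu$ are a basis of $\calA$
over $\calB$, and (iii) follows. So does (iv), since $D_i\otimes1$ acts by
$\nu_i$ on the summand $t^\nu\otimes H$ of $\calA\otimes_\calB H$.
\end{proof}

\section{The Fundamental Invertible Module}\label{sec:bundle}

From now on we fix a \emph{lifting of $X'/S$ modulo $p^2$}: a morphism
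$\tilde X'\to\tilde S$ of fine log schemes, both flat over
$\mathbb Z/p^2$, whose reduction modulo $p$ is $X'\to S$. It is smooth.
Indeed, $\tilde X'$ maps locally to a smooth lifting of $X'$ by a morphism
reducing to the identity, and flatness forces this to be an isomorphism.

\subsection{Liftings of Frobenius}

We need two facts from deformation theory.
\begin{enumerate}
\item[(a)] Locally $X$ has a smooth lifting over $\tilde S$, and any two
  are locally isomorphic \cite[3.14]{kato}. Such a lifting $\tilde U$ of
  $U$ is integral over $\tilde S$, hence flat \cite[4.5]{kato}, so
  multiplication by $p$ identifies $\scrO_U$ with $p\scrO_{\tilde U}$.
\item[(b)] Let $\tilde Y$ be smooth over $\tilde S$ with reduction $Y$,
  and let $g:U\to Y$ be an $S$-morphism. Liftings
  $\tilde g:\tilde U\to\tilde Y$ exist locally and form a torsor under
  $\mathscr{H}om(g^*\Omega^1_Y,\scrO_U)$, with
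  $(\tilde g+h)^*m=\tilde g^*m\cdot(1+p\,h(\dlog m))$ \cite[3.9]{kato}.
\end{enumerate}

For $U$ \'etale over $X$, consider pairs $s=(\tilde U,\tilde F)$, where
$\tilde U$ is a smooth lifting of $U$ and $\tilde F:\tilde U\to\tilde X'$
lifts $F|_U$ over $\tilde S$. Let $\calL$ be the sheaf associated with the
presheaf of isomorphism classes of pairs. Since $F$ kills $1$-forms,
pullback of $1$-forms along $\tilde F$ is divisible by $p$. We obtain an
$\scrO_{X'}$-linear map
\[ \zeta_s=p^{-1}\tilde F^*:\Omega^1_{X'}\to\Omega^1_X \]
over $U$, depending only on the class of $s$. We also regard it as a
section of $\Omega^1_X\otimes_{\scrO_{X'}}T'$.

\begin{proposition}\label{prop:torsor}
The sheaf $\calL$ is a torsor under
$F^*T'=\scrO_X\otimes_{\scrO_{X'}}T'$, and
\begin{equation}\label{eq:zeta}
\zeta_{s+h}=\zeta_s+dh,
\end{equation}
where $d$ acts on the factor $\scrO_X$. Given coordinates, there is
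locally an $s\in\calL$ with $\zeta_s=\sum_i\omega_i\otimes\xi_i$.
\end{proposition}

We call such an $s$ \emph{adapted} to the coordinates.

\begin{proof}
By (a) and (b), $\calL$ is locally nonempty and $F^*T'$ acts locally
transitively on it. An automorphism of the lifting $\tilde U$ has the form
$\id+v$ with $v:\Omega^1_U\to\scrO_U$, and
$\tilde F\circ(\id+v)=\tilde F+v\circ F^*=\tilde F$. So distinct liftings
of $F$ on $\tilde U$ are not isomorphic as pairs, and the action is free.

Choose local liftings $\tilde m_i$ of $m_i$ to $\tilde U$ and
$\tilde m_i'$ of $\pi^*m_i$ to $\tilde X'$. As $F^*\pi^*m_i=m_i^p$, we
have $\tilde F^*\tilde m_i'=\tilde m_i^p(1+pb_i)$ for some
$b_i\in\scrO_X$. Applying $\dlog$ and dividing by $p$ gives
$\zeta_s(\omega_i')=\omega_i+db_i$. By (b), adding $h=\sum h_i\xi_i$ to
$s$ replaces $b_i$ by $b_i+h_i$. This proves \eqref{eq:zeta}, and shows
that $s-\sum b_i\xi_i$ is adapted.
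\end{proof}

\subsection{The Exponential}

Let $\Gamma=\prod_{n\ge0}\Gamma_nT'$ be the completed divided power
algebra of $T'$. In it, $\xi_i^p=p!\,\xi_i^{[p]}=0$. Put
$\Gamma_X=\scrO_X\otimes_{\scrO_{X'}}\Gamma$, with the connection $d$
acting on the first factor. Since $\scrO_X$ is a finitely presented
$\scrO_{X'}$-module, $\Gamma_X=\prod_n\Gamma_n(F^*T')$. So for
$h=\sum h_i\xi_i\in F^*T'$ we may form
\[ \exp(h)=\sum_{n\ge0}h^{[n]}
   =\sum_{I\in\mathbb N^r}h^I\xi^{[I]}\in\Gamma_X. \]
The binomial rule for divided powers and the relation
$\xi_i\,\xi_i^{[n-1]}=n\,\xi_i^{[n]}$ give
\begin{equation}\label{eq:exp}
\exp(h+h')=\exp(h)\exp(h'),\qquad d\exp(h)=\exp(h)\,dh.
\end{equation}

\begin{definition}
Let $\calP$ be the invertible $\Gamma_X$-module obtained from $\calL$
through the homomorphism $\exp:F^*T'\to\Gamma_X^*$. Thus each local
section $s$ of $\calL$ gives a basis $[s]$ of $\calP$, and
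$[s+h]=\exp(h)[s]$. We give $\calP$ the connection
\[ \nabla(g[s])=(dg+g\,\zeta_s)[s]\qquad(g\in\Gamma_X). \]
\end{definition}

The connection does not depend on $s$: by \eqref{eq:zeta} and
\eqref{eq:exp}, the formula for $s$ gives
$\nabla[s+h]=\exp(h)(dh+\zeta_s)[s]=\zeta_{s+h}[s+h]$. When $s$ is
adapted, it reads
\begin{equation}\label{eq:adapted}
\nabla_i[s]=\xi_i[s].
\end{equation}

\section{The Cartier Transform}\label{sec:cartier}

\subsection{Divided Power Structures}

Let $\HIG_{PD}$ be the category of $\Gamma$-modules; the action of $T'$ on
such a module is its Higgs field. Let $\MIC_{PD}$ be the category of
$\scrO_X$-modules with an integrable connection and an action of the
$\scrO_{X'}$-algebra $\Gamma$ by horizontal $\scrO_X$-linear maps, such
that $T'$ acts by $-\psi$. Its objects are $\Gamma_X$-modules on which
$\nabla(ge)=dg\cdot e+g\nabla e$ for $g\in\Gamma_X$. They satisfy
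$\psi_i^p=0$, so Proposition~\ref{prop:weights} applies to them.

Fix a sheaf $\calJ$ of $\calI$-sets. Let $\HIG^\calB_{PD}$ be the category
of $\calJ$-indexed $\calB\otimes_{\scrO_{X'}}\Gamma$-modules. Define
$\MIC^\calA_{PD}$ like $\MIC_{PD}$, using $\calJ$-indexed $\calA$-modules,
admissible connections and $\calA$-linear actions of $\Gamma$.

These are the categories of \cite[\S4.1]{schepler}. There $T'$ acts by
$\psi$, and the involution $\iota$ of $\Gamma$ induced by $-1$ is inserted
in the functors; we have absorbed it into the definition. No continuity or
nilpotence is required of the action of $\Gamma$.

\subsection{The Equivalence}

For $E\in\MIC_{PD}$, let $C_0(E)$ be the $\Gamma$-module of horizontal
$\Gamma_X$-linear maps $\calP\to E$. Let $s$ be adapted. By
\eqref{eq:adapted}, the linear map sending $[s]$ to $e$ is horizontal if
and only if $\nabla_ie=\xi_ie$ for all $i$. Since
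$\nabla_i-\xi_i=\nabla_i+\psi_i=\nabla_i^p$ on $E$, we get an isomorphism
\begin{equation}\label{eq:local}
C_0(E)\xrightarrow{\ \sim\ }E^0,\qquad\phi\mapsto\phi[s],
\end{equation}
which carries $\xi_i$ to $\nabla_i$.

For $E\in\MIC^\calA_{PD}$ and $H\in\HIG^\calB_{PD}$, put
\[ C(E)_j=C_0(E_j),\qquad
   C^{-1}(H)=\calP\otimes_{\Gamma_X}(\calA\otimes_\calB H). \]
Here $\calB$ and $\Gamma$ act on $C(E)$ through $E$. The connection on
$C^{-1}(H)$ is the tensor product of that of $\calP$ with $d\otimes1$.

\begin{theorem}\label{thm:equiv}
The functors $C$ and $C^{-1}$ are quasi-inverse equivalences between
$\MIC^\calA_{PD}$ and $\HIG^\calB_{PD}$.
\end{theorem}

\begin{proof}
The connection on $C^{-1}(H)$ is admissible and commutes with $\Gamma$.
Locally, an adapted $s$ identifies $C^{-1}(H)$ with
$\calA\otimes_\calB H$, and \eqref{eq:adapted} gives
$\nabla_i=D_i\otimes1+1\otimes\xi_i$. All these summands commute, so
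$\nabla$ is integrable. Since $D_i^p=D_i$ and $\xi_i^p=0$,
\begin{equation}\label{eq:power}
\nabla_i^p=D_i\otimes1,\qquad\psi_i=-1\otimes\xi_i.
\end{equation}
Hence $C^{-1}(H)$ belongs to $\MIC^\calA_{PD}$. Now consider the natural
morphisms
\begin{align*}
C^{-1}C(E)&\to E,& u\otimes a\otimes\phi&\mapsto a\,\phi(u),\\
H&\to CC^{-1}(H),& y&\mapsto(u\mapsto u\otimes1\otimes y).
\end{align*}
By \eqref{eq:local} and \eqref{eq:power}, they are locally the
isomorphisms of Proposition~\ref{prop:weights}(iii) and~(iv).
\end{proof}

A Higgs field or a $p$-curvature is \emph{nilpotent of level $\le\ell$} if
$S^{\ell+1}T'$ acts by zero. For $\ell<p$ we have
$S^\cdot T'/S^{>\ell}T'=\Gamma/\Gamma_{>\ell}$, where
$\Gamma_{>\ell}=\prod_{n>\ell}\Gamma_nT'$. So the objects of level
$\le\ell$ are the same as the objects of the categories above which are
killed by $\Gamma_{>\ell}$.

\begin{corollary}\label{cor:level}
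For $\calJ=\calI$, the functor $E\mapsto C(\calA\otimes_{\scrO_X}E)$ is an
equivalence $\MIC_{PD}\to\HIG^\calB_{PD}$. For each $\ell<p$ it restricts
to an equivalence between $\scrO_X$-modules with integrable connection of
level $\le\ell$ and $\calI$-indexed $\calB$-modules with $\calB$-linear
Higgs field of level $\le\ell$.
\end{corollary}

\begin{proof}
Locally $\calA$ has a unit in every degree, so
$\calA\otimes_{\scrO_X}E_0\to E$ is an isomorphism for every
$\calI$-indexed $\calA$-module $E$. It is horizontal for an admissible
connection, and $\calA$ has zero $p$-curvature by Lemma~\ref{lem:toral}.
Hence $\calA\otimes_{\scrO_X}-$ is an equivalence
$\MIC_{PD}\to\MIC^\calA_{PD}$. This equivalence, its inverse, $C$ and
$C^{-1}$ all preserve the property of being killed by $\Gamma_{>\ell}$.
\end{proof}

\begin{remark}
The functors $C$ and $C^{-1}$ are those of \cite[\S4.2]{schepler}.
Schepler's are Hom from, and tensor product with,
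$\calA\otimes\check{\mathcal K}$, where $\check{\mathcal K}$ is the dual
of the algebra $\mathcal K$ of polynomial functions on $\calL$. A section
$s$ gives $\mathcal K=\scrO_X[x_1,\dots,x_r]$ with $x_i(s+h)=h_i$. His
connection is $\nabla x_i=-\zeta_s(\omega_i')$, and with our sign
convention $\xi^{[I]}$ acts on $\check{\mathcal K}$ by the transpose of
the divided derivative $\partial_x^{[I]}$. Evaluation at $s$ is therefore
a $\Gamma_X$-basis $\ev_s$ of $\check{\mathcal K}$ with
$\nabla\ev_s=\zeta_s\ev_s$, and Taylor's formula says that
$\ev_{s+h}=\exp(h)\ev_s$. So $[s]\mapsto\ev_s$ identifies $\calP$ with
$\check{\mathcal K}$.
\end{remark}

\subsection{Nilpotent Residue}

This subsection, which is not used later, removes the indices from the
Higgs side. For a log derivation $D$, let $I_D$ be the ideal generated by
$D(\scrO_X)$. The residue of $\nabla$ along $D$ is the endomorphism of
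$E/I_DE$ induced by $\nabla_D$. Let $\MIC^0_{PD}$ be the full subcategory
of $\MIC_{PD}$ where every residue has zero $p$th power, that is, where
\begin{equation}\label{eq:residue}
\nabla_D^pE\subseteq I_DE
\end{equation}
for all local $D$. Put $\calR=\Omega^1_X/\scrO_X\,d\scrO_X$, and put
$C_0^{-1}(H)=\calP\otimes_\Gamma H$ for $H\in\HIG_{PD}$.

\begin{lemma}\label{lem:vanish}
Fix coordinates. Suppose that $Q\in\MIC_{PD}$ satisfies \eqref{eq:residue}
for every $\Fp$-linear combination $D$ of the $D_i$, and that $Q^0=0$.
Then $Q=0$.
\end{lemma}

\begin{proof}
Work in a stalk, and suppose $Q\ne0$. Choose a maximal subset
$\Sigma\subseteq\Fp^r$ for which
$\bar Q=Q/\sum_{\mu\in\Sigma}\scrO_X^\mu Q$ is nonzero. This quotient is
graded by weight. For $\mu\notin\Sigma$, maximality gives
$\bar Q=\scrO_X^\mu\bar Q$, so $\bar Q^{\nu+\mu}=\scrO_X^\mu\bar Q^\nu$
for all $\nu$. Starting from $\bar Q^0=0$, we find that $\bar Q^\nu=0$ for
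all $\nu$ in the span $V$ of the complement of $\Sigma$.

If $\nu\notin V$, choose a linear form $\lambda=(\lambda_i)$ on $\Fp^r$
with $\lambda(V)=0$ and $\lambda(\nu)=1$, and let $D=\sum\lambda_iD_i$.
Then $\nabla_D^p=\sum\lambda_i\nabla_i^p$ is the identity on $Q^\nu$, so
$Q^\nu\subseteq I_DQ$. But $D$ acts on $\scrO_X^\mu$ by $\lambda(\mu)$, so
$D(\scrO_X)\subseteq\sum_{\mu\in\Sigma}\scrO_X^\mu$. Thus $\bar Q^\nu=0$
in this case too, contradicting $\bar Q\neq0$.
\end{proof}

For zero $p$-curvature, the next theorem is the logarithmic Cartier
descent of Ogus and Lorenzon \cite{ogus,lorenzon}, from which it is
deduced in \cite[\S4.3]{schepler}. We use only the equality
$\ker(d:\scrO_X\to\Omega^1_X)=\scrO_{X'}$ \cite[4.12]{kato}, which in our
notation is $\scrO_X^0=\scrO_{X'}$.

\begin{theorem}\label{thm:residue}
The functor $C_0^{-1}:\HIG_{PD}\to\MIC^0_{PD}$ is left adjoint to $C_0$.
The unit is an isomorphism. The counit $\epsilon:C_0^{-1}C_0(E)\to E$ is
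surjective for every $E\in\MIC^0_{PD}$, and is an isomorphism if
$\Tor_1^{\scrO_X}(E,\calR)=0$.
\end{theorem}

\begin{proof}
An adapted $s$ identifies $C_0^{-1}(H)$ with
$\scrO_X\otimes_{\scrO_{X'}}H$, and \eqref{eq:power} holds as before. The
residue along $D=\sum a_iD_i$ is $\sum a_i\xi_i$, whose $p$th power is
zero. So $C_0^{-1}(H)\in\MIC^0_{PD}$, and the adjunction is the one
between tensor product and Hom. The weight zero part of $C_0^{-1}(H)$ is
$\scrO_X^0\otimes H=H$, so the unit is an isomorphism by \eqref{eq:local}.

Locally $\epsilon$ is the multiplication map
$G=\scrO_X\otimes_{\scrO_{X'}}E^0\to E$. It is an isomorphism in weight
zero, so its kernel $K$ and its cokernel vanish in that weight. The
cokernel inherits \eqref{eq:residue} from $E$, hence is zero by the lemma.

Suppose that $\Tor_1(E,\calR)=0$, so that
$K\otimes\calR\to G\otimes\calR$ is injective. On $G$ we have
$\sum_i\nabla_i^p\otimes\omega_i=d\otimes1$, whose image in
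$G\otimes\calR$ is zero. Hence for $k\in K$ the section
$\sum_i\nabla_i^pk\otimes\omega_i$ of $K\otimes\Omega^1_X$ vanishes in
$K\otimes\calR$. It is therefore locally a sum of terms $k'\otimes da$
with $k'\in K$ and $a\in\scrO_X$. Contracting with an $\Fp$-linear
combination $D$ of the $D_i$ gives $\nabla_D^pk\in I_DK$, and the lemma
shows that $K=0$.
\end{proof}

\section{De Rham and Higgs Cohomology}\label{sec:cohom}

The Higgs complex of $H$ is $H\otimes_{\scrO_{X'}}\Omega^\cdot_{X'}$, with
differential $y\otimes\eta\mapsto\sum_i\xi_iy\otimes\omega_i'\wedge\eta$.
It remains to prove the following.

\begin{theorem}\label{thm:cohom}
Let $\ell<p$, let $E$ be a $\calJ$-indexed $\calA$-module with admissible
integrable connection of level $\le\ell$, and let $H=C(E)$. In the derived
category of $\calJ$-indexed $\calB$-modules there is a canonical
isomorphism
\[ \tau_{\le p-1-\ell}(E\otimes\Omega^\cdot_X)\simeq
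   \tau_{\le p-1-\ell}(H\otimes\Omega^\cdot_{X'}). \]
The same holds in the derived category of $\scrO_{X'}$-modules when $E$ is
an $\scrO_X$-module with integrable connection of level $\le\ell$ and
$H=C_0(E)$.
\end{theorem}

In particular, the truncations can be dropped when
$\ell+\operatorname{rank}\Omega^1_X<p$.

We shall join the two complexes by quasi-isomorphisms which are functorial
in $E$ and compatible with restriction. It suffices to do so for an
$\scrO_X$-module $E$. In the indexed case we then apply the construction
to each $E_j$. A section of $\calB_i$ acts as a morphism of connections
$E_j\to E_{i+j}$, so functoriality gives the $\calB$-linearity.

Let $L\to X$ be the affine bundle whose sheaf of sections is $\calL$, with
the log structure pulled back from $X$. Write $\Omega^\cdot_L$ for the
direct image on $X$ of the de Rham complex of $L/S$. Then
$E\otimes_{\scrO_X}\Omega^\cdot_L$ is the de Rham complex of the pullback
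of $E$ to $L$. Subtracting a local section $s$ from the tautological point
of $L$ gives
\[ x_s=\sum_ix_i\xi_i\in\scrO_L\otimes_{\scrO_{X'}}T',
   \qquad x_{s+h}=x_s-h. \]
The functions $x_i$ identify $L$ locally with $X\times\mathbb A^r$. Hence,
as complexes,
\begin{equation}\label{eq:product}
E\otimes\Omega^\cdot_L=(E\otimes\Omega^\cdot_X)\otimes_{\Fp}
\Omega^\cdot_{\Fp[x_1,\dots,x_r]/\Fp}.
\end{equation}
Let $N_n$ be the subcomplex of forms of total degree $\le n$ in the $x_i$
and the $dx_i$. A change of $s$ or of coordinates changes the $x_i$ by an
affine substitution with coefficients in $\scrO_X$, so $N_n$ is globally
defined. Pullback to $L$ gives a map of complexes
\[ b:E\otimes\Omega^\cdot_X\to N_n. \]

To map the Higgs complex to $E\otimes\Omega^\cdot_L$, we evaluate
$\phi[s]$ and $\zeta_s$ at the tautological point. That is, for
$\phi\in H$ we put
\[ \hat\phi=\exp(x_s)\,\phi[s]=\sum_{|I|\le\ell}x^I\xi^{[I]}\phi[s]
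   \in E\otimes\scrO_L,\qquad
   \hat\zeta=\zeta_s+dx_s:\Omega^1_{X'}\to\Omega^1_L. \]
By \eqref{eq:zeta} and \eqref{eq:exp}, neither depends on $s$. Define
\[ a:H\otimes\Omega^q_{X'}\to E\otimes\Omega^q_L,\qquad
   \phi\otimes\eta_1\wedge\dots\wedge\eta_q\mapsto
   \hat\phi\;\hat\zeta(\eta_1)\wedge\dots\wedge\hat\zeta(\eta_q). \]
For adapted $s$, the forms $\hat\zeta(\omega_i')=\omega_i+dx_i$ are
closed, and \eqref{eq:exp} and \eqref{eq:adapted} give
\[ \nabla\hat\phi=\sum_i\exp(x_s)\,\xi_i\phi[s]\,(dx_i+\omega_i)
   =\sum_i\widehat{\xi_i\phi}\;\hat\zeta(\omega_i'). \]
So $a$ is a map of complexes. It sends $H\otimes\Omega^q_{X'}$ into
$N_{\ell+q}$, and therefore sends the subcomplex
$\tau_{\le n-\ell}(H\otimes\Omega^\cdot_{X'})$ into
$\tau_{\le n-\ell}N_n$. Theorem~\ref{thm:cohom} is now the case $n=p-1$ of
a more precise statement.

\begin{theorem}
For $\ell\le n<p$, the maps
\[ \tau_{\le n-\ell}(E\otimes\Omega^\cdot_X)\xrightarrow{\ b\ }
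   \tau_{\le n-\ell}N_n\xleftarrow{\ a\ }
   \tau_{\le n-\ell}(H\otimes\Omega^\cdot_{X'}) \]
are quasi-isomorphisms.
\end{theorem}

\begin{proof}
The question is local, so choose coordinates and an adapted $s$. Let $W_k$
be the part of $\Omega^\cdot_{\Fp[x_1,\dots,x_r]/\Fp}$ of total degree $k$
in the $x_i$ and $dx_i$. By \eqref{eq:product},
\[ N_n=\bigoplus_{k\le n}(E\otimes\Omega^\cdot_X)\otimes_{\Fp}W_k. \]
Contraction $\kappa$ with $\sum x_i\,\partial/\partial x_i$ satisfies
$d\kappa+\kappa d=k$ on $W_k$. So $W_k$ is contractible for $0<k<p$, while
$W_0=\Fp$. Hence $b:E\otimes\Omega^\cdot_X\to N_n$ is a quasi-isomorphism.

Restriction to the section $s$ is the map of complexes
$s^*:N_n\to E\otimes\Omega^\cdot_X$ which sets $x_i=dx_i=0$. Since
$s^*b=\id$, it is a quasi-isomorphism too. Finally,
\[ s^*a(\phi\otimes\omega'_{i_1}\wedge\dots\wedge\omega'_{i_q})
   =\phi[s]\otimes\omega_{i_1}\wedge\dots\wedge\omega_{i_q}. \]
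By \eqref{eq:local}, this is the truncation of the inclusion of the Koszul
complex of $E^0$ in the de Rham complex of $E$. It is a quasi-isomorphism
by Proposition~\ref{prop:weights}(ii), and hence so is $a$.
\end{proof}

\begin{remark}
For $E=(\scrO_X,d)$, the last formula shows that the comparison sends
$\omega'_{i_1}\wedge\dots\wedge\omega'_{i_q}$ to the class of
$\omega_{i_1}\wedge\dots\wedge\omega_{i_q}$. On cohomology sheaves it is
therefore the usual inverse Cartier isomorphism.
\end{remark}

\end{document}
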